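\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\MS}{\operatorname{MS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{Symplectically rigid sets of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sets known to display symplectic rigidity have at least half the dimension of the ambient space. We show that no such bound holds for the topological dimension. In every dimension there are curves, in the sense of Menger and Urysohn, which have almost the displacement energy of a ball containing them, which are barriers to symplectic embeddings, or which cannot be displaced at all.
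\end{abstract}

\noindent{\it Keywords\/}: displacement energy, symplectic barrier, coisotropic set, covering dimension, microsupport

\noindent{\it AMS classification\/}: 53D12, 53D35, 35A27, 54F45

\section{Introduction}

Let $Z$ be a compact subset of $\R^{2n}$ or of a cotangent bundle. Its \emph{displacement energy} is
\[
e(Z)=\inf\{\|\vp\| : \vp(Z)\cap Z=\emptyset\},
\]
where $\vp$ runs over the compactly supported Hamiltonian diffeomorphisms and $\|\cdot\|$ is Hofer's norm. The closed ball $\bar B(r)\subset\R^{2n}$ of radius $r$ has $e=\pi r^2$, a fact which contains Gromov's non-squeezing theorem \cite{Gr,HZ}. How small can a set be and still show this kind of rigidity?

For smooth objects the threshold is the dimension $n$. Closed Lagrangian submanifolds have positive displacement energy \cite{Ch}, while a compact polyhedron of lower dimension is displaced by an arbitrarily small perturbation; see \cite{LS,Po} for the critical dimension. The same threshold appears for \emph{barriers}, the sets whose removal from a domain lowers its Gromov width. Biran's barriers \cite{Bi} are Lagrangian skeleta, and those of Haim-Kislev, Hind and Ostrover \cite{HHO} are symplectic submanifolds of codimension two. Swoboda and Ziltener \cite{SZ}, who raised the problem of finding small non-squeezable sets, constructed one of Hausdorff dimension $n$.

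For arbitrary closed sets, rigidity is expressed by Usher's local rigidity \cite{Us} and by Viterbo's $\gamma$-coisotropy \cite{Vi}, which extend the notion of a coisotropic submanifold. Microsupports of sheaves are $\gamma$-coisotropic \cite{GV}; this refines the involutivity theorem of Kashiwara and Schapira \cite{KS}. A coisotropic submanifold has dimension at least $n$. So does a compact $\gamma$-support in the cotangent bundle of a closed manifold, since it carries the cohomology of the base \cite{AHV}. The question is whether this is a general law: must a rigid set have \emph{topological} dimension at least $n$? As far as we know, it has remained unanswered.

\bigskip
We show that the right lower bound is $1$, whatever $n$ is. Call \emph{curve} a compact connected set of covering dimension one. Our main result (Theorem~\ref{main}) gives, for every $\ep>0$, a curve $Z\subset B(1+\ep)$ such that $e(Z)\ge\pi-\ep$ and such that every symplectic ball in $B(1)\setminus Z$ has capacity at most $\ep$. We also find a curve, arbitrarily near the zero section of a cotangent bundle, which is non-displaceable and meets every Hamiltonian image of the zero section (Theorem~\ref{cotangent}). Finally, we find a one-dimensional compact set which is locally rigid at each of its points (Theorem~\ref{local}). All these sets have Hausdorff dimension at most $n$. Neither dimension can be lowered: a compact subset of $\R^{2n}$ which is totally disconnected, or negligible for the $n$-dimensional Hausdorff measure, has displacement energy zero (Appendix~\ref{appB}).

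The proof works with sheaves in Tamarkin's category \cite{Ta,GS}. We cut a sheaf into many small bricks, replace each brick by a nearby one carried by a neighbourhood of an $n$-dimensional set, and glue the new bricks back together. The replacements can be chosen independently. In general position three $n$-dimensional sets have no common point, so the new sheaf is carried by a set covered by small pieces with a one-dimensional nerve. Repeating this with summable errors gives a curve.

The cutting is a variant of Guillermou's doubling \cite{Gu}. Approximation by iterated cones of simple objects goes back to \cite{GV}. Approximation by cones of cotangent fibres, with the help of a steep function, is the subject of \cite{ABC,GVZ}. The stability of cones under such approximations is a basic principle of \cite{BCZ}; we prove the version we need. What we add is the use of this stability to put the bricks in general position, and its iteration.

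\section{Sheaves and their bricks}

We fix a field $\kk$. For a manifold $M$ we denote by $\cT(M)$ Tamarkin's category. Its objects are complexes of sheaves on $M\times\R$, and $t$ is the last coordinate. It has translation functors $T_c$ and natural morphisms $\tau_c=\tau_c(F):F\to T_cF$ for $c\ge0$, with $\tau_c\tau_{c'}=\tau_{c+c'}$. Each object has a reduced microsupport $\MS(F)\subset T^*M$. The definitions, and the published facts (A1)--(A6) that we use, are stated in Appendix~\ref{appA}. We omit the functors $T_c$ from the notation when composing morphisms.

Throughout, $N$ is a manifold of dimension $n$, and $W$ is an auxiliary manifold, which is either a point or $\R^n$.

\begin{defn}
An object $F\in\cT(N\times W)$ is \emph{$a$-torsion} if $\tau_a(F)=0$. It is \emph{carried by} $Y\subset T^*N$ if $\MS(F)$ is a compact subset of $Y\times T^*W$. We write $\cC(Y,a)$ for the class of $a$-torsion objects carried by $Y$. We write $F\prec_\ep G$ if $\tau_\ep(F)$ factors through $G$.
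\end{defn}

Three remarks follow from the naturality of $\tau$. If $F\prec_\ep G$ and $G\prec_{\ep'}G'$, then $F\prec_{\ep+\ep'}G'$. If $F\prec_\ep G$ and $G$ is $a$-torsion, then $F$ is $(a+\ep)$-torsion. A direct summand $F$ of $G$ satisfies $F\prec_0G$.

\subsection{Torsion and extensions}

We call $F$ an \emph{extension} of $F_1$ and $F_2$ if there is a distinguished triangle $F_1\to F\to F_2\to F_1[1]$. Extensions of $m$ objects are defined by induction.

\begin{lem}\label{torsion}
\begin{enumerate}
\item[i)] An extension of an $a$-torsion object and a $b$-torsion object is $(a+b)$-torsion.
\item[ii)] An object which is $\ep$-torsion for every $\ep>0$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
i) The composition of $\tau_b(F)$ with $T_bF\to T_bF_2$ vanishes. Hence $\tau_b(F)$ factors through $T_bF_1$, and is killed by $\tau_a$.

ii) The sheaf $\kk_{[0,\infty)}$ is the colimit of the sheaves $\kk_{[-1/k,\infty)}$. By convolution, $F$ is the homotopy colimit of the $T_{-1/k}F$, and all the transition morphisms vanish.
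\end{proof}

\begin{lem}\label{stable}
Let $F$ be an extension of $F_1,\dots,F_m$, and assume that $F_i\prec_\ep F_i'$ for each $i$. Then $F\prec_{4^m\ep}F'$ for some extension $F'$ of translates of $F_1',\dots,F_m'$.
\end{lem}

\begin{proof}
By induction, it is enough to treat $m=2$ with the constant $4$. Write the triangle as
\[
F_1\xrightarrow{\iota}F\xrightarrow{q}F_2\xrightarrow{w}F_1[1],
\]
and choose $u_i:F_i\to F_i'$ and $v_i:F_i'\to T_\ep F_i$ with $v_iu_i=\tau_\ep$. Put $w'=u_1[1]\,w\,v_2$, and complete it to a triangle
\[
T_\ep F_1'\to F'\to F_2'\xrightarrow{w'}T_\ep F_1'[1].
\]
We have $w'u_2=(\tau_\ep u_1)[1]\,w$, so the pair $(\tau_\ep u_1,u_2)$ extends to a morphism of triangles. This gives a morphism $F\to F'$. We also have $v_1[1]\,w'=w\,\tau_\ep v_2$, so the pair $(v_1,\tau_\ep v_2)$ gives a morphism $F'\to T_{2\ep}F$.

The composition $f:F\to T_{2\ep}F$ of these two morphisms induces $\tau_{2\ep}$ on $F_1$ and on $F_2$. Therefore $\nu=f-\tau_{2\ep}$ satisfies $\nu\iota=0$ and $q\nu=0$. Thus $\nu$ factors through $q$, and also through $\iota$. As $q\iota=0$, it follows that $\nu^2=0$. Hence
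\[
\tau_{4\ep}=(\tau_{2\ep}-\nu)(\tau_{2\ep}+\nu)=(\tau_{2\ep}-\nu)f,
\]
which factors through $F'$.
\end{proof}

The next lemma is the energy inequality of Asano and Ike \cite{AI}, in the form that we need.

\begin{lem}\label{energy}
Let $Y\subset T^*N$ be compact and let $F$ be carried by $Y$.
\begin{enumerate}
\item[i)] $F$ is $c$-torsion for every $c>e(Y)$.
\item[ii)] For each compactly supported Hamiltonian diffeomorphism $\vp$ of $T^*N$, there is an object carried by $\vp(Y)$ which is $c$-torsion for exactly the same $c$ as $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be a Hamiltonian generating $\vp$. Multiply it by a compactly supported function $T^*W\to[0,1]$ equal to $1$ near the projection of $\MS(F)$. This does not increase the Hofer length, and the new time-one map agrees with $\vp\times\mathrm{id}$ on $\MS(F)$. Let $\Phi$ be the associated equivalence in (A5). Then $\Phi F$ is carried by $\vp(Y)$, which proves ii).

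If $\vp$ displaces $Y$ and $H$ has length less than $c$, then $F\prec_cT_s\Phi F$ for some $s$, by (A5). By (A4), $\Hom(F,T_s\Phi F)=0$. Hence $\tau_c(F)=0$.
\end{proof}

\subsection{Cutting a sheaf into bricks}\label{cutting}

We give $\R^n$ and $\R^{2n}$ the supremum norm. Let $Y\subset T^*N$ be compact. Choose finitely many charts of $N$, each with image $\R^n$, whose open unit cubes cover the projection of $Y$. Write $(x,p)$ for the induced coordinates on $T^*N$. Choose $A\ge1$ so that, in each chart, the points of $Y$ with $x\in[-1,2]^n$ satisfy $|p|\le A-1$.

Given $\theta\in(0,\frac1{10})$, we choose the following data.
\begin{itemize}
\item Smooth functions $\chi_1,\dots,\chi_I\ge0$ on $N$, whose sum is at most $1$ and equals $1$ near the projection of $Y$. Each $\chi_i$ is supported in a closed cube $K_i\subset[0,1]^n$ of side $\theta$, in one of the charts. We call this the chart of $i$.
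\item Smooth functions $\psi_1,\dots,\psi_J\ge0$ on the $p$-space $\R^n$, whose sum is at most $1$ and equals $1$ near $[-A,A]^n$. Each $\psi_j$ is supported in a closed cube $P_j\subset[-A-1,A+1]^n$ of side $\theta$.
\item A number $\delta>0$, so small that the functions
\[
f_i=\delta(\chi_1+\dots+\chi_i),\qquad g_j=\delta(\psi_1+\dots+\psi_j),\qquad f_0=g_0=0,
\]
satisfy $|\nabla f_{i-1}|,|\nabla f_i|\le\theta$ on $K_i$, in the chart of $i$, and $|\nabla g_j|\le\theta$ everywhere.
\end{itemize}

We cut in the $x$ variable with the exact functors
\[
\mathsf A_iF=F*\kk_{\{f_{i-1}(x)\le t<f_i(x)\}}.
\]
The object $\mathsf A_iF$ vanishes outside $K_i\times W\times\R$. By extension by zero we also regard it as an object of $\cT(\R^n\times W)$.

We cut in the $p$ variable by conjugating with the Fourier transform $\mathfrak F$ of (A3), which makes $p$ the base variable:
\[
\mathsf B_jE=\mathfrak F^{-1}\big((\mathfrak FE)*\kk_{\{g_{j-1}(p)\le t<g_j(p)\}}\big),\qquad E\in\cT(\R^n\times W).
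\]
Both kinds of functors commute with $T_c$ and $\tau_c$, so they preserve the relation $\prec_\ep$. Set $\mathcal G_j=\{\pm g_{j-1},\pm g_j\}$.

\begin{lem}\label{bricks}
\begin{enumerate}
\item[i)] The objects $\mathsf A_iF$ and $\mathsf B_jE$ are $\delta$-torsion.
\item[ii)] Each point of $\MS(\mathsf A_iF)$ has the form $(x,p-\nabla f(x),w)$, with $(x,p,w)\in\MS(F)$, $x\in K_i$ and $f\in\{f_{i-1},f_i\}$. Each point of $\MS(\mathsf B_jE)$ has the form $(x+\nabla g(p),p,w)$, with $(x,p,w)\in\MS(E)$, $p\in P_j$ and $g\in\mathcal G_j$.
\item[iii)] Let $F\in\cC(Y,a)$ and $m=\lceil a/\delta\rceil$. Then $F$ is a direct summand of an extension of $mI$ translates of the objects $\mathsf A_iF$. Each $\mathsf A_iF$ is a direct summand of an extension of the $J$ objects $\mathsf B_j\mathsf A_iF$.
\end{enumerate}
\end{lem}

\begin{proof}
i) The sets $\{f_{i-1}\le t<f_i\}$ and $\{g_{j-1}\le t<g_j\}$ are disjoint from their translates by $\delta$. Hence $\tau_\delta$ vanishes on their constant sheaves.

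ii) By (A2) there is a triangle $\mathsf A_iF\to T_{f_{i-1}}F\to T_{f_i}F\to\mathsf A_iF[1]$. The first assertion then follows from (A1) and (A2). The second is the same statement read through (A3).

iii) Consider the triangle
\[
F*\kk_{[0,m\delta)}\to F\xrightarrow{\tau_{m\delta}}T_{m\delta}F\to F*\kk_{[0,m\delta)}[1].
\]
Its middle arrow is zero, so $F$ is a direct summand of $F*\kk_{[0,m\delta)}$. This object is an extension of $m$ translates of $F*\kk_{[0,\delta)}$. Now $f_I=\delta$ near the projection of $Y$, and $F$ vanishes over the complement of that projection. So the filtration of $\kk_{\{0\le t<f_I\}}$ by the subsheaves $\kk_{\{0\le t<f_i\}}$ presents $F*\kk_{[0,\delta)}$ as an extension of the $\mathsf A_iF$.

The object $\mathsf A_iF$ is $\delta$-torsion, and $|p|\le A$ on its reduced microsupport, by ii). The same argument, applied to $\mathfrak F\mathsf A_iF$ with $m=1$, gives the last assertion.
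\end{proof}

We call the objects $\mathsf B_j\mathsf A_iF$ the \emph{bricks} of $F$. By ii), they vanish outside a compact set of $x$ in the chart of $i$. So we may regard them, and their extensions, as objects of $\cT(N\times W)$.

\subsection{Steep functions}\label{steep}

Let $s,\eta>0$, let $0<r<\eta/4$ and let $b\in\R^n$. Choose a smooth $2\eta$-periodic function $z:\R\to[0,s\eta]$ such that $|z'|=s$ outside the $r$-neighbourhood of $\eta\Z$. Put
\[
h(x)=\sum_{l=1}^nz(x_l-b_l).
\]
Then
\begin{equation}\label{zigzag}
0\le h\le ns\eta,\qquad |\nabla h(x)|<s\ \Longrightarrow\ \operatorname{dist}(x,b+\eta\Z^n)\le r .
\end{equation}
The upper bound on $h$ does not depend on $r$. By (A2), $E\prec_{ns\eta}T_hE$ for every $E\in\cT(\R^n\times W)$.

\section{Thin sets and rigid curves}

\subsection{Bricks in general position}

We fix a Riemannian metric on $T^*N$.

\begin{defn}
Let $0<\ep<1$. A compact set $X\subset T^*N$ is \emph{$\ep$-thin} if
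\begin{enumerate}
\item[(a)] it is covered by finitely many compact sets of diameter less than $\ep$, no three of which have a common point;
\item[(b)] it is covered by finitely many open balls whose diameters $d_k$ satisfy $\sum d_k^{\,n+\ep}<\ep$.
\end{enumerate}
\end{defn}

A sufficiently small closed neighbourhood of an $\ep$-thin set is $\ep$-thin. A compact set which is $\ep$-thin for arbitrarily small $\ep$ has covering dimension at most $1$ by (a), see \cite{En}. It has Hausdorff dimension at most $n$ by (b).

\begin{prop}\label{step}
Let $Y\subset T^*N$ be compact, let $U$ be a neighbourhood of $Y$, and let $a>0$ and $0<\ep<1$. There exist $a'>0$ and an $\ep$-thin compact set $X\subset U$ such that every $F\in\cC(Y,a)$ satisfies $F\prec_\ep F'$ for some $F'\in\cC(X,a')$.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{cutting}. Choose $\theta$ so small that, in each chart, any subset of $[-1,2]^n\times[-A-2,A+2]^n$ which meets $Y$ and has diameter at most $7\theta$ for the supremum norm lies in $U$ and has Riemannian diameter less than $\ep$. Then choose the $\chi_i$, the $\psi_j$ and $\delta$. Put
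\[
m=\lceil a/\delta\rceil,\qquad \ep'=4^{-mI-J}\ep,\qquad s=2A+2,\qquad \eta=\ep'/(ns).
\]
Call a pair $\alpha=(i,j)$ \emph{active} if the closed $\theta$-neighbourhood of $K_i\times P_j$, in the chart of $i$, meets $Y$.

\medskip\noindent
\emph{Step 1: the set $X$.} For an active pair $\alpha=(i,j)$ and $b_\alpha\in\R^n$, let
\[
L_\alpha=\big\{(y+\nabla g(p),p):\ y\in b_\alpha+\eta\Z^n,\ \operatorname{dist}(y,K_i)\le\theta,\ p\in P_j,\ g\in\mathcal G_j\big\}.
\]
This is a finite union of compact $n$-dimensional discs.

We claim that, for almost every choice of the $b_\alpha$, no three of the sets $L_\alpha$ have a common point. Indeed, for fixed $k\in\Z^n$ and $g$, the map
\[
(b,p)\mapsto(b+\eta k+\nabla g(p),p)
\]
is a diffeomorphism from $\R^{2n}$ onto an open subset of $T^*N$. Take three such maps, attached to three distinct pairs. The set of $(b_1,p_1,b_2,p_2,b_3,p_3)$ at which their values coincide is a manifold of dimension $2n$. Its projection to the space $\R^{3n}$ of the $(b_1,b_2,b_3)$ therefore has measure zero. There are countably many such conditions, which proves the claim.

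Fix such a choice. Let $X_\alpha$ be the closed $r$-neighbourhood of $L_\alpha$ in the chart of $i$, and let $X=\bigcup X_\alpha$. We take $r<\min(\theta,\eta/4)$ so small that no three of the $X_\alpha$ meet and that (b) holds. The latter is possible because $\bigcup L_\alpha$ has $(n+\ep)$-dimensional measure zero.

The set $X_\alpha$ lies in the $3\theta$-neighbourhood of $K_i\times P_j$, which has diameter $7\theta$ and meets $Y$. Hence $X$ is $\ep$-thin and contained in $U$. It does not depend on $F$.

\medskip\noindent
\emph{Step 2: replacing the bricks.} Let $F\in\cC(Y,a)$ and $E_i=\mathsf A_iF$. If $(i,j)$ is not active, then $\MS(\mathsf B_jE_i)=\emptyset$ by Lemma~\ref{bricks}~ii), so $\mathsf B_jE_i=0$. In this case we put $F_{ij}=0$.

If $\alpha=(i,j)$ is active, let $h$ be the function of Section~\ref{steep} with parameters $s,\eta,r,b_\alpha$. Put $F_{ij}=\mathsf B_jT_hE_i$. This object is $\delta$-torsion. Since $E_i\prec_{\ep'}T_hE_i$, we have
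\begin{equation}\label{replace}
\mathsf B_jE_i\prec_{\ep'}F_{ij}.
\end{equation}

By (A2) and Lemma~\ref{bricks}~ii), a point of $\MS(F_{ij})$ has the form $(x+\nabla g(p'),p',w)$, where
\[
p'=p-\nabla h(x)\in P_j,\qquad (x,p,w)\in\MS(E_i),\qquad g\in\mathcal G_j .
\]
Here $x\in K_i$, $|p|\le A$ and $|p'|\le A+1$. Thus $|\nabla h(x)|<s$. By \eqref{zigzag}, $x$ is within distance $r$ of a point $y\in b_\alpha+\eta\Z^n$, and then $\operatorname{dist}(y,K_i)\le\theta$. Therefore $F_{ij}$ is carried by $X_\alpha$. In particular it can be regarded as an object of $\cT(N\times W)$.

\medskip\noindent
\emph{Step 3: gluing.} By Lemma~\ref{bricks}~iii), Lemma~\ref{stable} and \eqref{replace}, we have $E_i\prec_{4^J\ep'}E_i'$, where $E_i'$ is an extension of $J$ translates of the $F_{ij}$. A second application of these two lemmas gives $F\prec_\ep F'$, where $F'$ is an extension of $mI$ translates of the $E_i'$.

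The object $F'$ is carried by $X$, by (A1). It is $a'$-torsion with $a'=mIJ\delta$, by Lemma~\ref{torsion}.
\end{proof}

\subsection{Iteration}

\begin{prop}\label{limit}
Let $Y\subset T^*N$ be compact, let $U$ be an open neighbourhood of $Y$, and let $a,\ep>0$. There is a compact set $Z\subset U$, of covering dimension at most $1$ and Hausdorff dimension at most $n$, such that the following holds for every $F\in\cC(Y,a)$.
\begin{enumerate}
\item[i)] For every neighbourhood $V$ of $Z$, we have $F\prec_\ep G$ for some $G$ carried by $V$.
\item[ii)] If $W$ is a point, we have $F\prec_\ep G$ for some $G$ carried by $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\ep<1$. Put $\ep_k=2^{-k}\ep$, $X_0=Y$, $U_0=U$ and $a_0=a$. For $k\ge1$, apply Proposition~\ref{step} to $(X_{k-1},U_{k-1},a_{k-1},\ep_k)$. This gives $a_k$ and an $\ep_k$-thin set $X_k\subset U_{k-1}$. Choose an open neighbourhood $U_k$ of $X_k$ whose closure is compact, $\ep_k$-thin and contained in $U_{k-1}$. The set $Z=\bigcap_{k\ge1}\bar U_k$ is $\ep_k$-thin for every $k$, so its dimensions are as stated.

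Starting from $F_0=F$, we obtain objects $F_k\in\cC(X_k,a_k)$ and morphisms
\[
u_k:F_{k-1}\to F_k,\qquad v_k:F_k\to T_{\ep_k}F_{k-1},\qquad v_ku_k=\tau_{\ep_k}.
\]
Thus $F\prec_\ep F_k$ for all $k$. A neighbourhood of $Z$ contains $\bar U_k$ for $k$ large, which proves i).

For ii), let $G$ be the homotopy colimit of the sequence $(F_k,u_k)$. The morphisms
\[
w_k=\tau_{\ep_k}v_1\cdots v_k:F_k\to T_\ep F,\qquad w_0=\tau_\ep,
\]
satisfy $w_ku_k=w_{k-1}$, because $2\ep_k=\ep_{k-1}$. They induce a morphism $G\to T_\ep F$ whose composition with $F\to G$ is $\tau_\ep$. Dropping finitely many terms of the sequence does not change $G$. So $\MS(G)\subset\bar U_k$ for every $k$, by (A1).
\end{proof}

\begin{rem}\label{connect}
If $U$ is connected, $Z$ can be taken to be a curve. Indeed, choose a finite $2^{-k}$-net $S_k\subset Z$ for every $k\ge k_0$, with $k_0$ large. Join the points of $S_{k_0}$ by a smooth arc in $U$ of positive length. Join each point of $S_{k+1}$ to a nearest point of $S_k$ by a geodesic segment. The union of $Z$ and these arcs is compact, connected and contained in $U$. It has covering dimension $1$ by the countable sum theorem \cite{En}, and Hausdorff dimension at most $n$. Properties i) and ii) persist when $Z$ is enlarged.
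\end{rem}

\subsection{Rigidity}

We begin with local rigidity. The property in the next theorem implies local rigidity in the sense of \cite{Us}.

\begin{thm}\label{local}
Every nonempty open subset $U$ of $\R^{2n}$ contains a nonempty compact set $Z$, of covering dimension $1$ and Hausdorff dimension $n$, with the following property. For every open set $V$ meeting $Z$, there is $c>0$ such that every compactly supported Hamiltonian diffeomorphism $\vp$ with $\vp(Z)\cap V=\emptyset$ satisfies $\|\vp\|\ge c$.
\end{thm}

\begin{proof}
Take $N=\R^n$ and let $W$ be a point. After a translation we may assume $0\in U$. Let $f\ge0$ be a nonzero bump function, with support near $0$ and with small differential. Then $F=\kk_{\{0\le t<f(x)\}}$ is carried by a compact subset of $U$ and is $(\max f)$-torsion. Restriction to a point where $f$ is maximal shows that it is not $\ep$-torsion for $\ep<\max f$.

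For such an $\ep$, Proposition~\ref{limit}~ii) gives an object $G$ with $F\prec_\ep G$. In particular $G\ne0$. We put $Z=\MS(G)$. This is a nonempty compact subset of $U$, of covering dimension at most $1$ and Hausdorff dimension at most $n$. By Lemma~\ref{energy}~i) and Lemma~\ref{torsion}~ii), $e(Z)>0$. So both bounds are attained, by Proposition~\ref{small}.

Let $z\in Z\cap V$. The object $G$ is torsion by Lemma~\ref{energy}, so Lemma~\ref{bricks} applies to it, with $Y=Z$ and $\theta$ as small as we like. By part iii) and (A1), $z\in\MS(\mathsf B_j\mathsf A_iG)$ for some $(i,j)$. By part ii), $z$ lies in the closed $\theta$-neighbourhood of $K_i\times P_j$. For $\theta$ small this neighbourhood is contained in $V$. Then, again by part ii), the functor $\mathsf B_j\mathsf A_i$ kills every object whose reduced microsupport misses $V$.

Since $\mathsf B_j\mathsf A_iG\ne0$, there is $c>0$ such that this object is not $c$-torsion. Suppose that $\vp(Z)\cap V=\emptyset$ and $\|\vp\|<c$. By (A5), $G\prec_cG'$ for some $G'$ with $\MS(G')=\vp(Z)$. Applying $\mathsf B_j\mathsf A_i$ gives $\mathsf B_j\mathsf A_iG\prec_c0$, a contradiction.
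\end{proof}

\begin{rem}
The set $Z$ is the reduced microsupport of a sheaf, so it is also $\gamma$-coisotropic, by the results of Guillermou and Viterbo \cite{GV}. The part $\{\tau>0\}$ of the ordinary microsupport of $G$ is a nonempty subset of $Z\times\R\times\R_{>0}$, so it has covering dimension at most $3$. For a constructible sheaf on $\R^{n+1}$, that part has dimension $n+1$ whenever it is nonempty.
\end{rem}

The zero section of a cotangent bundle carries a sheaf which is not torsion, and Proposition~\ref{limit} does not apply to it. We apply the proposition to a truncation of that sheaf instead, and conclude with a form of Nakayama's lemma.

\begin{lem}\label{nakayama}
Let $(V_c)_{c\in\R}$ be a persistence module with structure maps $\tau$, and let $0<\eta<1$. Assume that $\tau_\eta(V_c)\subset\tau_1(V_{c+\eta-1})$ for all $c$. Assume also that, for some $C>0$, the map $\tau_C$ vanishes on $V_c$ for all sufficiently negative $c$. Then $\tau_\eta=0$.
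\end{lem}

\begin{proof}
By induction, $\tau_\eta(V_c)\subset\tau_{\eta+k(1-\eta)}(V_{c-k(1-\eta)})$ for all $k$. The right-hand side is zero for $k$ large.
\end{proof}

\begin{thm}\label{cotangent}
Let $N$ be a closed connected manifold of dimension $n\ge1$. Every neighbourhood of the zero section $0_N\subset T^*N$ contains a curve $Z$, of Hausdorff dimension at most $n$, such that
\[
Z\cap\vp(Z)\ne\emptyset\qquad\text{and}\qquad Z\cap\vp(0_N)\ne\emptyset
\]
for every compactly supported Hamiltonian diffeomorphism $\vp$.
\end{thm}

\begin{proof}
Let $W$ be a point, $F=\kk_{N\times[0,\infty)}$ and $D=\kk_{N\times[0,1)}$. There is a triangle
\begin{equation}\label{DF}
D\to F\xrightarrow{\tau_1}T_1F\to D[1],
\end{equation}
and $D\in\cC(0_N,1)$. Proposition~\ref{limit} and Remark~\ref{connect} give a curve $Z$ in the prescribed neighbourhood, and an object $G$ carried by $Z$, with $D\prec_{1/3}G$.

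Let $\Phi$ be the equivalence attached to $\vp$ in (A5). For two objects $E,E'$, consider the persistence module
\[
V_c(E,E')=\bigoplus_{k\in\Z}\Hom(E,T_cE'[k]).
\]
We have $V_c(F,F)=0$ for $c<0$, and $\tau_c(F)\neq0$ for all $c\ge0$. By (A5) there is $C>0$ such that $\tau_C(F)$ factors through a translate of $\Phi F$, and $\tau_C(\Phi F)$ through a translate of $F$. This has two consequences:
\begin{itemize}
\item no $\tau_\eta$ vanishes identically on $V(F,\Phi F)$;
\item $\tau_C$ vanishes on $V_c(F,\Phi F)$ for all sufficiently negative $c$.
\end{itemize}

Suppose that $Z\cap\vp(0_N)=\emptyset$. Then $V(G,\Phi F)=0$ by (A4), so $\tau_{1/3}=0$ on $V(D,\Phi F)$. The triangle \eqref{DF} gives an exact sequence
\[
V_{c-1}(F,\Phi F)\xrightarrow{\tau_1}V_c(F,\Phi F)\to V_c(D,\Phi F).
\]
So Lemma~\ref{nakayama} applies to $V(F,\Phi F)$ with $\eta=1/3$, a contradiction.

Suppose now that $Z\cap\vp(Z)=\emptyset$. Then $V(G,\Phi G)=0$. As $D\prec_{1/3}G$ and $\Phi D\prec_{1/3}\Phi G$, we get $\tau_{2/3}=0$ on $V(D,\Phi D)$. Use the preceding exact sequence with $\Phi D$ in place of $\Phi F$. Since $\Phi D$ is $1$-torsion, Lemma~\ref{nakayama} gives $\tau_{2/3}=0$ on $V(F,\Phi D)$. Applying $\Phi$ to \eqref{DF} gives the exact sequence
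\[
V_{c-1}(F,\Phi F)\xrightarrow{\tau_1}V_c(F,\Phi F)\to V_{c-1}(F,\Phi D[1]).
\]
So Lemma~\ref{nakayama} applies to $V(F,\Phi F)$ with $\eta=2/3$, again a contradiction.
\end{proof}

For $n\ge2$, the \v{C}ech cohomology of this curve vanishes in degree $n$. Thus non-displaceable sets, unlike $\gamma$-supports, need not carry the cohomology of the base.

We come to the main result. In it, $B(r)$ is the open Euclidean ball of radius $r$ in $\R^{2n}$.

\begin{thm}\label{main}
For every $n\ge1$ and every $\ep\in(0,1)$, there is a curve $Z\subset B(1+\ep)$, of Hausdorff dimension $n$, such that
\begin{enumerate}
\item[i)] $e(Z)\ge\pi-\ep$; in particular, no symplectomorphism of $\R^{2n}$ maps $Z$ into a cylinder $\{x_1^2+p_1^2<r^2\}$ with $\pi r^2<\pi-\ep$;
\item[ii)] if $B(r)$ embeds symplectically into $B(1)\setminus Z$, then $\pi r^2\le\ep$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $N=W=\R^n$ and $Y=\bar B(1)$. By Lemma~\ref{energy}, every object carried by $Y$ is $4$-torsion. Let $Z$ be the curve given by Proposition~\ref{limit} and Remark~\ref{connect}, for $U=B(1+\ep)$ and $a=4$. Let $\mathcal P_r$ be the object of (A6). It is carried by $\bar B(r)$, and it is not $c$-torsion for $c<\pi r^2$.

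i) Let $\vp$ displace $Z$. Then it displaces a compact neighbourhood $V$ of $Z$. We have $\mathcal P_1\prec_\ep G$ for some $G$ carried by $V$. By Lemma~\ref{energy}, $G$ is $c$-torsion for every $c>\|\vp\|$. Hence $\mathcal P_1$ is $(c+\ep)$-torsion, and $c+\ep\ge\pi$. This proves that $e(Z)\ge\pi-\ep$.

The displacement energy is invariant under symplectomorphisms of $\R^{2n}$, and it is at most $\pi r^2$ for a compact subset of the cylinder of radius $r$. This gives the assertion on cylinders. Since $e(Z)>0$, the Hausdorff dimension of $Z$ is exactly $n$, by Proposition~\ref{small}.

ii) Let $r'<r$. By the extension after restriction principle \cite{HZ}, the embedding agrees on $\bar B(r')$ with a compactly supported Hamiltonian diffeomorphism $\vp$. By Lemma~\ref{energy}~ii), there is an object $F$ carried by $K=\vp(\bar B(r'))\subset Y\setminus Z$ which is not $c$-torsion for $c<\pi r'^2$.

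Choose a neighbourhood $V$ of $Z$ disjoint from $K$. Then $F\prec_\ep G$ for some $G$ carried by $V$, and $\Hom(F,G)=0$ by (A4). So $F$ is $\ep$-torsion, and $\pi r'^2\le\ep$. We conclude by letting $r'$ tend to $r$.
\end{proof}

\begin{rem}
Part i) concerns symplectomorphisms of the whole space. The set of Swoboda and Ziltener \cite{SZ} is non-squeezable in a stronger sense, since no neighbourhood of it embeds in the cylinder; we do not claim this for $Z$. We also do not know whether $Z$ can be an arc when $n\ge2$, or whether every closed symplectic manifold contains a non-displaceable curve.
\end{rem}

\appendix
\section{Tamarkin's category}\label{appA}

We collect the results used above. We work in the unbounded derived category of sheaves of $\kk$-vector spaces, to which the microlocal theory of \cite{KS} extends \cite{RS}. See also \cite{GV,AI2} for Tamarkin's category in this setting.

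Let $*$ denote convolution in the variable $t$, with proper supports, fibrewise over $M$. The category $\cT(M)$ is the full subcategory of objects $F$ on $M\times\R$ such that $F*\kk_{[0,\infty)}\to F$ is an isomorphism. It is triangulated and has direct sums. The translation $T_c$ is convolution with $\kk_{[c,\infty)}$, and $\tau_c$ is induced by the restriction $\kk_{[0,\infty)}\to\kk_{[c,\infty)}$. The \emph{reduced microsupport} $\MS(F)$ is the closure of
\[
\{(x,\xi/\tau):\ (x,t;\xi,\tau)\in SS(F),\ \tau>0\}.
\]

\begin{enumerate}
\item[(A1)] \cite{KS,GS,GV}. The set $\MS(F)$ is local over $M$, and is invariant under shifts and under the $T_c$. The object $F$ vanishes over an open set $O\subset M$ if and only if $\MS(F)$ misses $T^*O$. In a distinguished triangle, the reduced microsupport of each term lies in the union of the other two. The reduced microsupport of a direct summand of $F$ lies in $\MS(F)$. That of a direct sum lies in the closure of the union of those of the summands.

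\item[(A2)] \cite{GS}. For a smooth function $h$ on $M$, the object $T_hF=F*\kk_{\{t\ge h\}}$ is the direct image of $F$ under $(x,t)\mapsto(x,t+h(x))$, and
\[
\MS(T_hF)=\{(x,p-dh(x)):(x,p)\in\MS(F)\}.
\]
If $h\le h'$, restriction gives a morphism $T_hF\to T_{h'}F$ with fibre $F*\kk_{\{h\le t<h'\}}$. These morphisms are compatible with composition, and they are the morphisms $\tau$ when $h$ and $h'$ are constant.

\item[(A3)] \emph{Fourier transform} \cite{Ta}. There is an exact equivalence $\mathfrak F$ of $\cT(\R^n\times W)$, commuting with $T_c$, $\tau_c$ and convolution by objects of $\cT(\mathrm{pt})$, which acts on reduced microsupports by $(x,p,w)\mapsto(p,-x,w)$.

\item[(A4)] \emph{Separation} \cite{Ta,GS}. If $\MS(F)$ and $\MS(G)$ are disjoint compact sets, then $\Hom(F,G)=0$.

\item[(A5)] \emph{Hamiltonian invariance} \cite{GKS,AI,AI2}. Let $H$ be a compactly supported time-dependent Hamiltonian on $T^*M$, with time-one map $\vp$. There is an exact equivalence $\Phi$ of $\cT(M)$, commuting with $T_c$ and $\tau_c$, such that $\MS(\Phi F)=\vp(\MS(F))$. If $c>\int_0^1(\max H_u-\min H_u)\,du$, then $\tau_c(F)$ factors through a translate of $\Phi F$, and $\tau_c(\Phi F)$ factors through a translate of $F$.

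\item[(A6)] \emph{The projector of a ball} \cite{Chiu,JZ,BZ}. There is an object $\mathcal P_r\in\cT(\R^n\times\R^n)$ with $\MS(\mathcal P_r)\subset\bar B(r)\times\bar B(r)$ and $\tau_c(\mathcal P_r)\ne0$ for $0\le c<\pi r^2$. It is the kernel of the microlocal projector attached to $B(r)$. The non-vanishing holds already for the Chiu--Tamarkin complex of the ball, which is the image of $\mathcal P_r$ under a functor commuting with $\tau$ and has a bar of length $\pi r^2$.
\end{enumerate}

\section{Sets that are too small}\label{appB}

The following two elementary arguments show that the dimensions in Theorems~\ref{local} and~\ref{main} are the least possible. We claim no novelty for them.

\begin{prop}\label{small}
Let $Z\subset\R^{2n}$ be compact. If $Z$ has covering dimension $0$, or if its $n$-dimensional Hausdorff measure vanishes, then $e(Z)=0$.
\end{prop}

\begin{proof}
Assume first that $Z$ has covering dimension $0$. Let $H$ be an autonomous compactly supported Hamiltonian whose time-one map $\vp_H$ displaces $Z$, and let $\eta>0$. Cover $Z$ by finitely many disjoint open sets $O_k$, on each of which $H$ differs from a constant $c_k$ by less than $\eta$. Choose smooth functions $\rho_k:\R^{2n}\to[0,1]$, compactly supported in $O_k$ and equal to $1$ near $Z\cap O_k$. The Hamiltonian
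\[
H'=H+\sum_k\rho_k\,(c_k-H)
\]
is locally constant near $Z$, so $\vp_{H'}$ fixes $Z$ pointwise. Hence $\vp_H\vp_{H'}^{-1}$ displaces $Z$. Its Hofer norm is at most $2\eta$, because $|H-H'|\le\eta$.

Assume now that $Z$ has $n$-dimensional measure zero. Its projection $K$ to the $x$-space is then a compact set of Lebesgue measure zero. For every $\eta>0$, the lattice $b+\eta\Z^n$ misses $K$ for almost every $b$. Let $A$ be a bound for $|p|$ on $Z$. Take the function $h$ of Section~\ref{steep}, with $s=2A+1$ and with $r$ smaller than the distance from $K$ to the lattice. By \eqref{zigzag}, $|\nabla h|>2A$ on $K$. So the time-one map $(x,p)\mapsto(x,p-\nabla h(x))$ of $h$ displaces $Z$. After cutting off $h$ away from the trajectories of $Z$, we get $e(Z)\le ns\eta$.
\end{proof}

\end{document}
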